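\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{times,mathptmx}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{ThmIntro}{Theorem}
\newtheorem{RemIntro}[ThmIntro]{Remark}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Rem}[Prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\intd}{\,{\mathrm d}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Nodal radial solutions with large exponents]{A short proof of the Liouville asymptotics for nodal radial solutions of Lane Emden problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u_p$ be the least energy nodal radial solution of $-\Delta u=|u|^{p-1}u$ in the unit ball of $\IR^2$, with zero boundary values. Grossi, Grumiau and Pacella showed that, as $p\to+\infty$, its two nodal parts are described by a regular and a singular Liouville equation. They also computed the limits of the $L^\infty$-norms and of the energy, and the rate at which the nodal line shrinks. We give a short self-contained proof of these results. It rests on the monotonicity of $ru_p'(r)$ in each nodal region, and it needs no a priori bound on the energy and no Pohozaev identity.
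\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be the unit ball of $\IR^2$ and let $p>1$. This paper concerns the Lane Emden problem
\begin{equation*}
\tag{$\mathcal{P}_p$}\label{P}
\left\{
\begin{aligned}
-\Delta u&=|u|^{p-1}u&&\text{ in } B,\\
u&=0&&\text{ on }\partial B,
\end{aligned}
\right.
\end{equation*}
and the behavior, as $p\to+\infty$, of its least energy sign changing radial solution $u_p$. We fix the sign by $u_p(0)<0$ and write $u_p^\pm=\max\{\pm u_p,0\}$.

For least energy positive solutions, Adimurthi and Grossi \cite{AG} proved that the maximum tends to $\sqrt e$ and that a rescaling converges to a solution of the Liouville equation. Grossi, Grumiau and Pacella \cite{GGP} discovered that $u_p^-$ and $u_p^+$ both concentrate at the origin, but with different limit problems. Their proof starts from a bound on $p\int_B|\nabla u_p|^2$, which depends on \cite{AG} and on estimates in thin-holed annuli from \cite{DIP1,G}. It then analyzes several alternatives for the rescaled annulus, and it uses the Pohozaev identity to show that no mass is lost at infinity.

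The energy bound was extended to any number of nodal regions in \cite{DPS}. Ianni and Salda\~na \cite{IS} found the sharp asymptotics of all radial solutions. Towers of two bubbles in symmetric domains were studied in \cite{DIP2}. Recently Wang, Wei, Wu and Zhao \cite{WWWZ} recovered the constants of \cite{GGP} in that setting, under an energy bound, from a bubble tree decomposition, no-neck estimates and Pohozaev identities.

Our aim is to prove the results of \cite{GGP} on $u_p$ using only Gronwall's lemma and dominated convergence. The two limit problems are
\begin{equation*}
\tag{$L1$}\label{L1}
-\Delta u=e^u\ \text{ in }\IR^2,\qquad \int_{\IR^2}e^u<+\infty,
\end{equation*}
which is solved by $U(x)=-2\log\left(1+\frac18|x|^2\right)$, and
\begin{equation*}
\tag{$L2$}\label{L2}
-\Delta u=e^u+H\delta_0\ \text{ in }\IR^2,\qquad \int_{\IR^2}e^u<+\infty,
\end{equation*}
where $H\in\IR$ and $\delta_0$ is the Dirac measure at $0$. For $l>0$ we set
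\begin{equation}\label{Zl}
Z_l(r)=\log\frac{2\alpha^2\beta^\alpha r^{\alpha-2}}{(\beta^\alpha+r^\alpha)^2},\qquad
\alpha=\sqrt{2l^2+4},\qquad
\beta=\Big(\frac{\alpha+2}{\alpha-2}\Big)^{1/\alpha}l.
\end{equation}
We identify radial functions with functions of $r=|x|$, and we use the following notation:
\begin{itemize}
\item $r_p\in(0,1)$ is the radius of the nodal circle of $u_p$;
\item $s_p\in(r_p,1)$ is the radius at which $u_p$ is maximal;
\item $m_p^\pm=\|u_p^\pm\|_\infty$ and $(\eps_p^\pm)^{-2}=p\,(m_p^\pm)^{p-1}$;
\item $\bar t\approx0.7875$ is the only root of $2\sqrt e\log t+t=0$, and $\mu=e^{\frac{\bar t}{2(\bar t+\sqrt e)}}$.
\end{itemize}
The three theorems below are Theorems 1, 2 and 3 of \cite{GGP}, with two constants corrected as explained in Remark~\ref{corr}.

\begin{ThmIntro}\label{T1}
$i)$ As $p\to+\infty$, we have $r_p/\eps_p^-\to+\infty$, and the functions
\[
z_p^-(x)=-\frac{p}{m_p^-}\big(u_p^-(\eps_p^-x)+u_p(0)\big),\qquad |x|<\frac{r_p}{\eps_p^-},
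\]
converge to $-U$ in $\C^1_{\rm loc}(\IR^2)$.

$ii)$ The ratio $s_p/\eps_p^+$ converges to the number $l>0$ for which $\alpha=2+4\sqrt e/\bar t$. If
\[
z_p^+(r)=\frac{p}{m_p^+}\big(u_p^+(s_p+\eps_p^+r)-u_p(s_p)\big),\qquad
\frac{r_p-s_p}{\eps_p^+}<r<\frac{1-s_p}{\eps_p^+},
\]
then $z_p^+(|x|-l)\to Z_l(|x|)$ in $\C^1_{\rm loc}(\IR^2\setminus\{0\})$. The limit solves \eqref{L2} in the sense of distributions, with
\[
H=-2\pi\int_0^le^{Z_l(s)}s\intd s=-2\pi(\alpha-2).
\]
\end{ThmIntro}

\begin{ThmIntro}\label{T2}
As $p\to+\infty$,
\begin{gather}
\|u_p^-\|_\infty\to\frac{\sqrt e}{\bar t}\,\mu\approx2.46,\qquad
\|u_p^+\|_\infty\to\mu\approx1.175,\label{norms}\\
p\int_B|\nabla u_p|^2\to8\pi\mu^2\Big(\frac{e}{\bar t^{\,2}}+1+\frac{2\sqrt e}{\bar t}\Big)\approx332.\label{energy}
\end{gather}
Moreover, if $G(x,0)=-\frac1{2\pi}\log|x|$ is the Green function of $B$ with pole at $0$, then
\begin{equation}\label{green}
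pu_p\to2\pi\gamma\,G(\cdot,0)\ \text{ in }\C^1_{\rm loc}(\overline B\setminus\{0\}),\qquad
\gamma=\Big(4+\frac{4\sqrt e}{\bar t}\Big)\mu.
\end{equation}
\end{ThmIntro}

\begin{ThmIntro}\label{T3}
As $p\to+\infty$, we have $r_p^{2/(p-1)}\to\bar t/\mu\approx0.67$. In particular $r_p\to0$.
\end{ThmIntro}

\begin{RemIntro}\label{corr}
In the arXiv version of \cite{GGP}, the limit in \eqref{green} is printed as $(4+12\sqrt e/\bar t)\mu\log|x|$. There the contributions $2\alpha\mu$ and $(\alpha-2)\mu$ of the two nodal regions are added instead of subtracted, and the sign of $G$ is reversed. The value in \eqref{green} agrees with \cite{IS}. It is also the only one compatible with \eqref{energy}, because the Pohozaev identity forces the limit energy to be $\pi\gamma^2/2$. Similarly, $H$ is printed in \cite{GGP} without the factor $2\pi$, which is needed when $\delta_0$ is the Dirac measure of $\IR^2$.
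\end{RemIntro}

The idea of the proof is to continue each rescaled nodal part harmonically beyond its nodal region. Both parts then solve one Cauchy problem on $(0,+\infty)$, and their flux $r\zeta'(r)$ is monotone. Monotonicity upgrades local convergence to uniform convergence of the flux on the whole half-line. This locates the ends of each nodal region. The continuity of $u_p'$ at $r_p$ then gives one scalar equation, which determines all the constants.

The rescalings come from \cite{AG,GGP}, and the continuity of $u_p'$ at $r_p$ is already used in \cite[Section 4]{GGP}. The scalar equation is the first step of the recurrence in \cite{IS}. Monotonicity of the flux, that is, concavity in $\log r$, is a classical tool for planar radial problems; see \cite{AP}. It is combined with a truncation of the nonlinearity in \cite[Section 3.3]{GP}, for positive solutions of a system. What we add is the observation that these elementary tools replace all the a priori estimates and integral identities in the nodal problem.

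In Section 2 we prove the convergence of the flux and apply it to $u_p^-$. Section 3 identifies the profile of $u_p^+$, and Section 4 contains the proofs of the three theorems. The separate result of \cite{GGP} on nonradial low energy solutions is not discussed here.

\section{Preliminary estimates and behavior of $u_p^-$}

\subsection{Rescaling in the nodal regions}

By uniqueness for the Cauchy problem, a nontrivial radial solution of \eqref{P} does not vanish at $0$ and has only simple zeros. The function $u_p$ has exactly one zero in $(0,1)$. Indeed, if $\rho<1$ were its second zero, then $v(x)=\rho^{2/(p-1)}u_p(\rho x)$ would be a sign changing radial solution with
\[
\int_B|\nabla v|^2=\rho^{4/(p-1)}\int_{B(0,\rho)}|\nabla u_p|^2<\int_B|\nabla u_p|^2 .
\]
This is impossible, since the energy of a solution $u$ is $\big(\frac12-\frac1{p+1}\big)\int_B|\nabla u|^2$. We make no other use of minimality.

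Since $-(ru_p')'=r|u_p|^{p-1}u_p$, the function $ru_p'$ is strictly increasing on $[0,r_p]$ and strictly decreasing on $[r_p,1]$. Hence $m_p^-=-u_p(0)$ and $s_p$ is unique. Put
\[
b_p^-=\frac{r_p}{\eps_p^-},\qquad a_p^+=\frac{r_p}{\eps_p^+},\qquad l_p^+=\frac{s_p}{\eps_p^+},\qquad b_p^+=\frac1{\eps_p^+},
\]
and define
\[
\zeta_p^\pm(r)=p\Big(\frac{u_p^\pm(\eps_p^\pm r)}{m_p^\pm}-1\Big),
\]
on $[0,b_p^-]$ for $\zeta_p^-$ and on $[a_p^+,b_p^+]$ for $\zeta_p^+$. These functions take the value $-p$ at $b_p^\pm$ and at $a_p^+$. We extend them beyond these points as $\C^1$ functions which are affine in $\log r$. The extensions stay below $-p$. Therefore, setting
\[
f_p(z)=\big(\max\{1+z/p,\,0\}\big)^p,
\]
both $\zeta_p^-$ and $\zeta_p^+$ solve
\begin{equation}\label{C}
-(r\zeta_p')'=rf_p(\zeta_p)\ \text{ in }(0,+\infty),\qquad \zeta_p(l_p)=\zeta_p'(l_p)=0,
\end{equation}
with $l_p=0$ and $l_p=l_p^+$ respectively.

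We call $F_p(r)=r\zeta_p'(r)$ the \emph{flux} of a solution of \eqref{C}. Integrating once and twice gives
\begin{equation}\label{int}
F_p(r)=-\int_{l_p}^rf_p(\zeta_p(s))\,s\intd s,\qquad
\zeta_p(r)=-\int_{l_p}^rf_p(\zeta_p(s))\,s\log\frac rs\intd s.
\end{equation}
Thus $F_p$ is nonincreasing and vanishes at $l_p$, so $\zeta_p\le0$. For $z\le0$ we have $0\le f_p(z)\le e^z\le1$. As $f_p(z)\to e^z$ locally uniformly, it follows that
\[
\eta_p:=\sup_{z\le0}\big(e^z-f_p(z)\big)\to0 .
\]

Finally, let $F_p^\pm$ be the flux of $\zeta_p^\pm$. By definition,
\begin{equation}\label{back}
m_p^\pm=p^{-\frac1{p-1}}(\eps_p^\pm)^{-\frac2{p-1}},\qquad
p\,r\,u_p'(r)=\pm m_p^\pm F_p^\pm(r/\eps_p^\pm),
\end{equation}
where the second identity holds on the closure of the corresponding nodal region.

\subsection{Convergence of the flux}

Set $Z_0=U$, which is the first formula in \eqref{Zl} with $\alpha=2$ and $\beta=\sqrt8$. For every $l\ge0$, differentiation gives
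\begin{equation}\label{fluxZ}
rZ_l'(r)=\alpha-2-\frac{2\alpha r^\alpha}{\beta^\alpha+r^\alpha},\qquad
-(rZ_l')'=re^{Z_l},\qquad Z_l(l)=Z_l'(l)=0.
\end{equation}
So $rZ_l'$ decreases from $\alpha-2$ to $-(\alpha+2)$, and $\int_0^{+\infty}e^{Z_l}r\intd r=2\alpha$. Moreover $Z_l\le0$, and $Z_l$ satisfies \eqref{int} with $l$ and $\exp$ in place of $l_p$ and $f_p$.

\begin{Prop}\label{main}
Let $\zeta_p$ solve \eqref{C} along a sequence $p\to+\infty$. Assume that either $l_p\to l\in(0,+\infty)$, or $l_p=l=0$ for all $p$. Let $\alpha=\sqrt{2l^2+4}$. Then:
\begin{itemize}
\item[$i)$] $\zeta_p\to Z_l$ in $\C^1_{\rm loc}(0,+\infty)$, and in $\C^1_{\rm loc}[0,+\infty)$ if $l=0$;
\item[$ii)$] $F_p\to rZ_l'$ uniformly on $(0,+\infty)$, and $\int_0^{+\infty}(1+\zeta_p/p)f_p(\zeta_p)\,r\intd r\to2\alpha$;
\item[$iii)$] if $b_p>l_p$ and $\zeta_p(b_p)=-p$, then
\[
b_p\to+\infty,\qquad F_p(b_p)\to-(\alpha+2),\qquad b_p^{2/(p-1)}\to e^{2/(\alpha+2)};
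\]
\item[$iv)$] if $l>0$, $0<a_p<l_p$ and $\zeta_p(a_p)=-p$, then
\[
a_p\to0,\qquad F_p(a_p)\to\alpha-2,\qquad a_p^{2/(p-1)}\to e^{-2/(\alpha-2)}.
\]
\end{itemize}
\end{Prop}

\begin{proof}
$i)$ Let $I\subset(0,+\infty)$ be a compact interval with $l$ in its interior; if $l=0$, take $I=[0,R]$ instead. For $p$ large, $r\in I$ and $s$ between $l_p$ and $r$, we have $|s\log(r/s)|\le C_I$. Put $d_p=|\zeta_p-Z_{l_p}|$. As $\exp$ is $1$-Lipschitz on $(-\infty,0]$, we have $|f_p(\zeta_p)-e^{Z_{l_p}}|\le\eta_p+d_p$. So \eqref{int} gives
\[
d_p(r)\le C_I\Big|\int_{l_p}^r(\eta_p+d_p(s))\intd s\Big|,\qquad r\in I.
\]
By Gronwall's lemma, $\eta_p+d_p\le\eta_pe^{C_I|I|}$ on $I$. The first formula in \eqref{int} then yields
\[
|\zeta_p'(r)-Z_{l_p}'(r)|\le\frac{|r^2-l_p^2|}{2r}\,\eta_pe^{C_I|I|},
\]
which tends to $0$ uniformly on $I$ in both cases. We conclude because $Z_{l_p}\to Z_l$ in $\C^1(I)$.

$ii)$ Since $\alpha+2\ge4$, we can fix $R$ with $RZ_l'(R)<-3$. By $i)$, $F_p(R)\le-3$ for $p$ large. By monotonicity, $F_p\le-3$ on all of $[R,+\infty)$, so that $\zeta_p(r)\le-3\log(r/R)$ there. Hence
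\[
0\le(1+\zeta_p/p)f_p(\zeta_p)\le f_p(\zeta_p)\le e^{\zeta_p}\le\min\{1,(R/r)^3\}\quad\text{ on }(0,+\infty).
\]
The right-hand side belongs to $L^1(r\intd r)$. By dominated convergence, both $f_p(\zeta_p)$ and $(1+\zeta_p/p)f_p(\zeta_p)$ tend to $e^{Z_l}$ in $L^1(r\intd r)$. This proves the second assertion. The first one follows from \eqref{int}:
\[
\sup_{r>0}|F_p(r)-rZ_l'(r)|\le\int_0^{+\infty}|f_p(\zeta_p)-e^{Z_l}|\,s\intd s+\frac{|l_p^2-l^2|}2\to0.
\]

$iii)$ By $i)$, $b_p\to+\infty$, and then $F_p(b_p)\to-(\alpha+2)$ by $ii)$. Given $\delta>0$, $ii)$ provides $R>1$ such that $|F_p+\alpha+2|\le\delta$ on $[R,+\infty)$ for $p$ large. Since
\[
-p=\zeta_p(R)+\int_R^{b_p}F_p(r)\frac{\intd r}r
\]
and $\zeta_p(R)$ is bounded, we get $|p-(\alpha+2)\log b_p|\le C_\delta+\delta\log b_p$. Thus $p/\log b_p\to\alpha+2$, which is the last assertion.

$iv)$ In the same way, $a_p\to0$ and $F_p(a_p)\to\alpha-2$. Choose $\rho<1$ such that $|F_p-(\alpha-2)|\le\delta$ on $(0,\rho]$ for $p$ large. Then $-p=\zeta_p(\rho)-\int_{a_p}^\rho F_p(r)\frac{\intd r}r$ gives $p/\log(1/a_p)\to\alpha-2$.
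\end{proof}

\subsection{The ball $B(0,r_p)$}

Proposition~\ref{main} applies to $\zeta_p^-$ with $l=0$ and $\alpha=2$. It gives
\begin{equation}\label{ball}
\zeta_p^-\to U\ \text{ in }\C^1_{\rm loc}[0,+\infty),\qquad
F_p^-(b_p^-)\to-4,\qquad (b_p^-)^{2/(p-1)}\to\sqrt e.
\end{equation}
Now compute $p^{1+\frac1{p-1}}\,r_p^{1+\frac2{p-1}}\,u_p'(r_p)$ from each side of the nodal circle, using \eqref{back}. We obtain
\begin{equation}\label{match}
(a_p^+)^{2/(p-1)}F_p^+(a_p^+)=-(b_p^-)^{2/(p-1)}F_p^-(b_p^-)\longrightarrow4\sqrt e.
\end{equation}

\section{Behavior of $u_p^+$}

To apply Proposition~\ref{main} to $\zeta_p^+$, we need to know that $l_p^+$ has a finite positive limit. The next result shows that this follows from \eqref{match} alone.

\begin{Prop}\label{cross}
Let $\zeta_p$ solve \eqref{C}, and let $0<a_p<l_p$ satisfy $\zeta_p(a_p)=-p$. Assume that
\[
K_p:=a_p^{2/(p-1)}F_p(a_p)\to K\in(0,+\infty)\quad\text{ as }p\to+\infty.
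\]
Then $l_p\to l\in(0,+\infty)$, where $\alpha=\sqrt{2l^2+4}$ is the unique solution in $(2,+\infty)$ of
\begin{equation}\label{eqalpha}
(\alpha-2)\,e^{-2/(\alpha-2)}=K.
\end{equation}
\end{Prop}

\begin{proof}
From \eqref{int} and $0\le f_p(\zeta_p)\le1$ we have
\begin{equation}\label{triv}
0\le F_p(r)\le\frac{l_p^2-r^2}2\qquad\text{for }0<r\le l_p.
\end{equation}
In particular $K_p\le\frac12l_p^{2+2/(p-1)}$, so $l_p$ cannot tend to $0$ along a sequence.

Suppose that $l_p\to+\infty$ along a sequence, and take $p>2$ so large that $l_p\ge2$. On $[l_p-1,l_p]$, \eqref{triv} gives $0\le\zeta_p'\le2$ and hence $\zeta_p\ge-2$. Therefore $a_p<l_p-1$ and, by \eqref{int},
\[
q_p:=F_p(l_p-1)\ge(l_p-1)f_p(-2)\to+\infty.
\]
By monotonicity, $F_p\ge q_p$ on $[a_p,l_p-1]$. Thus
\[
p\ge\zeta_p(l_p-1)-\zeta_p(a_p)\ge q_p\log\frac{l_p-1}{a_p}\ge q_p\log\frac1{a_p}.
\]
So $a_p\ge e^{-p/q_p}$ and $K_p\ge q_p\exp\big(-\frac{2p}{(p-1)q_p}\big)\to+\infty$, a contradiction.

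Hence every limit point $l$ of $l_p$ lies in $(0,+\infty)$, and it satisfies \eqref{eqalpha} by Proposition~\ref{main}~$iv)$. The left-hand side of \eqref{eqalpha} increases strictly from $0$ to $+\infty$ on $(2,+\infty)$. So there is only one limit point.
\end{proof}

By \eqref{match}, we get $l_p^+\to l$, where $\alpha$ solves \eqref{eqalpha} with $K=4\sqrt e$. The number $t=e^{-2/(\alpha-2)}$ then satisfies $\alpha-2=4\sqrt e/t$ and $\log t=-t/(2\sqrt e)$. This means that $t=\bar t$, and so
\begin{equation}\label{const}
\alpha=2+\frac{4\sqrt e}{\bar t},\qquad e^{-2/(\alpha-2)}=\bar t,\qquad e^{2/(\alpha+2)}=\mu.
\end{equation}
Proposition~\ref{main} now applies to $\zeta_p^+$ and gives
\begin{equation}\label{annulus}
\zeta_p^+\to Z_l\ \text{ in }\C^1_{\rm loc}(0,+\infty),\qquad
(a_p^+)^{2/(p-1)}\to\bar t,\qquad (b_p^+)^{2/(p-1)}\to\mu.
\end{equation}

\section{Proofs of Theorem~\ref{T1}, Theorem~\ref{T2} and Theorem~\ref{T3}}

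In this section $l$ and $\alpha$ are the numbers given by \eqref{const}.

\begin{proof}[Proof of Theorem~\ref{T1}]
We have $z_p^-(x)=-\zeta_p^-(|x|)$ for $|x|<b_p^-$, and $b_p^-\to+\infty$. So $i)$ follows from \eqref{ball}.

Next, $z_p^+(r-l)=\zeta_p^+(r+l_p^+-l)$ whenever $a_p^+<r+l_p^+-l<b_p^+$. Since $a_p^+\to0$, $b_p^+\to+\infty$ and $l_p^+\to l$, the convergence in $ii)$ follows from \eqref{annulus}.

As $\alpha>2$, the function $Z_l(|x|)-(\alpha-2)\log|x|$ is of class $\C^2$ in $\IR^2$, and by \eqref{fluxZ} its Laplacian is $-e^{Z_l}$. Since $\Delta\log|x|=2\pi\delta_0$, the function $Z_l$ solves \eqref{L2} with $H=-2\pi(\alpha-2)$. Finally, \eqref{fluxZ} gives $\int_0^le^{Z_l(s)}s\intd s=\alpha-2$ and $\int_{\IR^2}e^{Z_l}=4\pi\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2} and Theorem~\ref{T3}]
Since $r_p=a_p^+/b_p^+$, Theorem~\ref{T3} follows from \eqref{annulus}. Then \eqref{back}, \eqref{ball} and \eqref{annulus} give
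\[
m_p^+=p^{-\frac1{p-1}}(b_p^+)^{\frac2{p-1}}\to\mu,\qquad
m_p^-=p^{-\frac1{p-1}}\Big(\frac{b_p^-}{r_p}\Big)^{\frac2{p-1}}\to\frac{\sqrt e}{\bar t}\,\mu,
\]
which is \eqref{norms}.

We multiply \eqref{P} by $u_p$, integrate, and rescale in each nodal region. By Proposition~\ref{main}~$ii)$,
\begin{align*}
p\int_B|\nabla u_p|^2=p\int_B|u_p|^{p+1}
&=2\pi\sum_\pm(m_p^\pm)^2\int_0^{+\infty}\Big(1+\frac{\zeta_p^\pm}p\Big)f_p(\zeta_p^\pm)\,r\intd r\\
&\longrightarrow2\pi\Big(4\,\frac{e\mu^2}{\bar t^{\,2}}+2\alpha\mu^2\Big).
\end{align*}
In view of \eqref{const}, this is \eqref{energy}.

Fix $\delta\in(0,1)$. For $p$ large we have $r_p<\delta$, and $\delta b_p^+\to+\infty$. So, by \eqref{back} and Proposition~\ref{main}~$ii)$,
\[
p\,r\,u_p'(r)=m_p^+F_p^+(rb_p^+)\to-\mu(\alpha+2)=-\gamma\qquad\text{uniformly for }r\in[\delta,1].
\]
Dividing by $r$ and integrating from $r=1$, where $u_p$ vanishes, we obtain \eqref{green}.
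\end{proof}

\begin{Rem}
The argument applies to radial solutions with any fixed number of nodal regions. Each region gives a solution of \eqref{C}, and the equality in \eqref{match} holds across each nodal circle. Start from the central ball and use Proposition~\ref{main}~$iii)$ and Proposition~\ref{cross} in turn. The successive profiles are then the functions $Z_l$ with parameters
\[
\alpha_0=2,\qquad(\alpha_j-2)\,e^{-2/(\alpha_j-2)}=(\alpha_{j-1}+2)\,e^{2/(\alpha_{j-1}+2)}.
\]
This is the recurrence found in \cite{IS}, where it is written with the Lambert function.
\end{Rem}

\end{document}
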